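\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
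\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Sha}{Sha}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}

\title{GLOBAL UNITS MODULO ELLIPTIC UNITS AND IDEAL CLASS GROUPS IN ARBITRARY $\Z_p$-EXTENSIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be any prime, let $k_\infty$ be any $\Z_p$-extension of an imaginary quadratic field $k$, and let $K_\infty/k$ be abelian and finite over $k_\infty$.
We prove the one-variable main conjecture for $K_\infty$, with no undetermined constant, for the primitive parts of the class group and of the units modulo elliptic units.
The $\mu$-invariants of the full modules differ by the valuation of an explicit Sinnott index, which can be nonzero only in the anticyclotomic case.
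Then, under conditions on the character, we lift the equality of characteristic ideals to an isomorphism of Galois modules.
Every layer $K_n$ has a cyclic extension in which the class group is isomorphic to the units modulo elliptic units, and the two groups attached to $K_n$ are the coinvariants and the invariants of this one module.
\end{abstract}

\section{Introduction.}

Fix a prime $p$, an imaginary quadratic field $k$ and a $\Z_p$-extension $k_\infty/k$.
Nothing is assumed on the decomposition of $p$ in $k$ or on the ramification of $k_\infty$.
Consider an abelian extension $K_\infty$ of $k$, of finite degree over $k_\infty$.
We split its Galois group as $G_\infty=G\times\Gamma$, with $G=\Gal(K_\infty/k_\infty)$, and we write $G=\Delta\times P$, where $P$ is the Sylow $p$-subgroup.
Let $\gamma$ be a topological generator of $\Gamma$, let $K_n$ be the fixed field of $\gamma^{p^n}$, and let $\Lambda:=\Z_p[[G_\infty]]$.

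If $F/k$ is finite and abelian, $A_F$, $\cE_F$ and $\cC_F$ stand for the tensor products with $\Z_p$ of the class group, the unit group and the group of elliptic units of $F$ (Definition \ref{defC}).
For infinite $F$ they stand for the projective limits under the norms.
The subscript $K_n$ is shortened to $n$, for $n\leq\infty$.

For a $\overline{\Q}_p$-valued character $\chi$ of $G$, let $\Z_p(\chi)$ be the ring generated over $\Z_p$ by its values, and let $\fu_\chi$ be a uniformizer.
A $\Lambda$-module $M$ has a $\chi$-quotient and a $\chi$-part,
\[M_\chi:=\Z_p(\chi)\otimes_{\Z_p[G]}M,\qquad M^\chi:=\Hom_{\Z_p[G]}(\Z_p(\chi),M).\]
Both are modules over $\Lambda_\chi=\Z_p(\chi)[[\Gamma]]$, and $\Char_\chi$ denotes the characteristic ideal over this ring.
For a character $\varphi$ of $\Delta$ we use the exact functor $M^\varphi:=\Z_p(\varphi)\otimes_{\Z_p[\Delta]}M$.
The invariants $\lambda$ and $\mu$ are taken over $\Z_p[[\Gamma]]$.

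Our starting point is the relation
\begin{equation}\label{raw}
\fu_\chi^{a_\chi}\Char_\chi(A_{\infty,\chi})=\fu_\chi^{b_\chi}\Char_\chi(\cE_\infty/\cC_\infty)_\chi\quad\text{for some $a_\chi,b_\chi\geq0$.}
\end{equation}
Vigui\'e \cite{V2} proved it when $p\in\{2,3\}$ splits as $\fp\bar\fp$ and $k_\infty$ is unramified outside $\fp$.
For this tower the relation is now known for every split $p$, with $a_\chi=b_\chi=0$, because the $\mu$-invariant vanishes; see \cite{Bl,V1,OV,Mu}.
Rubin \cite{R1,R2} treated other towers when $p$ divides neither $\#G$ nor $\#\cO_k^\times$, under a local condition on $\chi$ if $p$ does not split; see also \cite{BKNO} for the anticyclotomic tower.
Johnson-Leung and Kings \cite{JLK} proved a cohomological two-variable main conjecture for all $p$.
Equivariant statements about determinants of complexes are proved in \cite{BH,BB}, and bounds for higher Fitting ideals in \cite{Oh}.

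We improve (\ref{raw}) in two ways. First we extend it to all $p$ and all $K_\infty$, and we analyse the constants.
They cannot always be removed (Example \ref{exconst}), but they disappear if one uses primitive parts, as Gras \cite{G1} did for real abelian fields.
Let $K$ be the subfield of $K_\infty$ fixed by $\Ker\chi$, and let $\varphi:=\chi|_\Delta$.
If $p$ divides the order of $\chi$, let $K'\supseteq k_\infty$ be the subfield with $[K:K']=p$, and put
\[A(\chi):=\Ker\left(N_{K/K'}:A_K\to A_{K'}\right)^\varphi,\qquad B(\chi):=\left(\cE_K/(\cE_{K'}+\cC_K)\right)^\varphi.\]
Otherwise put $A(\chi):=A_K^\varphi$ and $B(\chi):=(\cE_K/\cC_K)^\varphi$.
These are $\Lambda_\chi$-modules. After inverting $p$ they become $A_{\infty,\chi}$ and $(\cE_\infty/\cC_\infty)_\chi$.

Let $\Sigma$ be the set of primes of $k$ which ramify in $K_\infty$ and split completely in $k_\infty$.
We write $D_v$, $I_v$ and $\Fr_v$ for the decomposition group, the inertia group and a Frobenius element at $v$.
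For a set $Y$ of primes with finite inertia groups, $I_Y$ is the group which they generate, and $\nu_Y$ is the sum of the elements of $I_Y$.
Put $e_v:=\nu_{\{v\}}/\#I_v$ and $\epsilon_v:=1-\Fr_v^{-1}e_v$.
Following Sinnott \cite{Si}, we let $U$ be the $\Z_p[G]$-lattice in $\Q_p[G]$ generated by the elements $\nu_Y\prod_{v\in\Sigma\setminus Y}\epsilon_v$, for $Y\subseteq\Sigma$.

\begin{theo}\label{thA}
Let $p$, $k_\infty$, $K_\infty$ and $\chi$ be arbitrary.
\begin{itemize}
\item[\rm(i)] We have $\Char_\chi A(\chi)=\Char_\chi B(\chi)$. In particular {\rm(\ref{raw})} holds, and $\lambda(A_\infty)=\lambda(\cE_\infty/\cC_\infty)$.
\item[\rm(ii)] We have $\mu(\cE_\infty/\cC_\infty)-\mu(A_\infty)=\ord_p[\Z_p[G]:U]$, where the bracket is the generalized index. This number is zero if $k_\infty$ is not the anticyclotomic $\Z_p$-extension.
\item[\rm(iii)] If $\Sigma$ is empty, then $\Char_\chi(A_{\infty,\chi})=\Char_\chi(\cE_\infty/\cC_\infty)^\chi$. If moreover $P$ is cyclic or $\mu(A_\infty)=0$, then {\rm(\ref{raw})} holds with $a_\chi=b_\chi=0$.
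\end{itemize}
\end{theo}

The exception in (ii) occurs for every $p$ (Example \ref{exmu}).

Second, one would like (\ref{raw}) to come from an isomorphism.
The modules $A_\infty$ and $\cE_\infty/\cC_\infty$ need not be pseudo-isomorphic (Example \ref{exiso}).
We show that an isomorphism appears as soon as one more prime is allowed to ramify.
Let $\omega$ be the Teichm\"uller character of $G_k:=\Gal(\bar k/k)$, given by the action on $\mu_p$, and let $k(\fm)$ be the ray class field modulo $\fm$.

\begin{theo}\label{thB}
Let $p$, $k_\infty$ and $K_\infty$ be arbitrary, and let $\varphi$ be a character of $\Delta$ such that
\begin{itemize}
\item[\rm(H1)] $\varphi$ is not a power of $\omega$, and $\varphi^2\neq\omega$ if $k_\infty$ is cyclotomic;
\item[\rm(H2)] $\varphi(D_v)\neq1$ for each prime $v$ which divides $p$ or ramifies in $K_\infty$.
\end{itemize}
Then the following assertions hold.
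\begin{itemize}
\item[\rm(i)] For each $n\geq0$ there are infinitely many primes $\fl$ of $k$ such that $K_\infty k(\fl)$ contains a finite cyclic $p$-extension $L$ of $K_n$ with
\[A_L^\varphi\simeq(\cE_L/\cC_L)^\varphi\quad\text{as $\Z_p[\Gal(L/k)]$-modules.}\]
The invariants of this module under $\Gal(L/K_n)$ are $(\cE_n/\cC_n)^\varphi$, and its coinvariants are $A_n^\varphi$.
Moreover $A_n^\varphi$ capitulates in $L$, and $\cC_n^\varphi=N_{L/K_n}(\cE_L^\varphi)$.
\item[\rm(ii)] There is a pseudo-null $\Lambda^\varphi[[s]]$-module $\cM$, with an exact sequence
\[0\longrightarrow(\cE_\infty/\cC_\infty)^\varphi\longrightarrow\cM\stackrel{s}{\longrightarrow}\cM\longrightarrow A_\infty^\varphi\longrightarrow0,\]
which is a limit of class groups in the following sense. Modulo any open ideal, $\cM$ is isomorphic to $A^\varphi_{K_\infty F}$ for some cyclic $p$-extension $F/k$ of prime conductor, with $1+s$ acting as a generator of $\Gal(K_\infty F/K_\infty)$.
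\end{itemize}
\end{theo}

Theorem \ref{thA} is proved in Sections \ref{secunits} to \ref{secchar}, by descent from \cite{JLK}.
Away from $\fu_\chi$ this descent is of a standard kind; the additional work concerns $\fu_\chi$ and the primes in $\Sigma$.
Theorem \ref{thB} is proved in Sections \ref{secaux} and \ref{seciso}.
For real abelian fields, isomorphisms of this type are known to follow from Greenberg's conjecture (see \cite{KS,Ku}), and Gras \cite{G2} proposed to explain the main conjecture by a conjectural capitulation at inert auxiliary primes.
We prove an analogue of Greenberg's conjecture for a tower perturbed by such a prime.
The perturbation is controlled to first order by Frobenius elements in Heisenberg extensions, as in the theory of R\'edei symbols, and we pass to the limit by a compactness argument in the manner of Taylor and Wiles.

Two points are left open. We do not know whether $a_\chi=b_\chi$ when $\Sigma$ is empty and $P$ is not cyclic, except when $\mu(A_\infty)=0$. We also have no analogue of Theorem \ref{thB} for the characters excluded by (H1).
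Condition (H2) cannot simply be omitted (Example \ref{exmu}).

\section{Elliptic units.}\label{secunits}

Groups of units are written additively.
Let $\fm$ be a nonzero proper ideal of $\cO_k$, and let $w_\fm$ be the number of units of $k$ congruent to $1$ modulo $\fm$.
For an ideal $\fa$ prime to $6\fm$, with Artin symbol $\sigma_\fa$, put $\theta_\fa:=N\fa-\sigma_\fa$, and let $\psi_{\fm,\fa}:=\psi(1;\fm,\fa^{-1}\fm)\in k(\fm)^\times$ be Robert's elliptic number.
We need the following facts, which are recalled in \cite[\S2]{V2}.
The number $\psi_{\fm,\fa}$ is a unit, unless $\fm$ is a power of a prime $v$; in that case its divisor is Galois invariant and supported above $v$.
Up to roots of unity,
\begin{equation}\label{indep}
\theta_\fb\,\psi_{\fm,\fa}=\theta_\fa\,\psi_{\fm,\fb}.
\end{equation}
Finally, for a prime $v\nmid\fa$,
\begin{equation}\label{norm}
\frac{w_\fm}{w_{\fm v}}\,N_{k(\fm v)/k(\fm)}\psi_{\fm v,\fa}=
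\begin{cases}\psi_{\fm,\fa}&\text{if }v\mid\fm,\\(1-\Fr_v^{-1})\psi_{\fm,\fa}&\text{if }v\nmid\fm.\end{cases}
\end{equation}

\begin{df}\label{defC}
The group of elliptic units of a finite abelian extension $F/k$ is generated by the roots of unity of $F$ and by all the elements $(g-1)N_{k(\fm)/k(\fm)\cap F}\psi_{\fm,\fa}$, with $g\in\Gal(F/k)$.
\end{df}

This is Rubin's group. In the setting of \cite{V2}, our $\cC_\infty$ has finite index in the module used there (see \cite[\S2]{V2}), so the choice does not affect (\ref{raw}).

Let $S$ be the set of primes which divide $p$ or ramify in $K_\infty$.
Let $S_\infty$ be the set of those which ramify in $k_\infty$, and let $S_0:=S\setminus S_\infty$.
Let $\cE'_\infty$ be defined like $\cE_\infty$, with $p$-units in place of units.
For $Y\subseteq S_0$ put $\fm_Y:=\prod_{v\in S\setminus Y}v$.
For $\fa$ prime to $6\fm_Y$, the elements $N_{k(\fm_Y^j)/k(\fm_Y^j)\cap K_n}\psi_{\fm_Y^j,\fa}$, with $j$ large compared to $n$, define an element $c_{Y,\fa}\in\cE'_\infty$ fixed by $I_Y$.

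\begin{lm}\label{lmgen}
The $\Lambda$-module $\cC_\infty$ is generated by $\varprojlim\mu_{p^\infty}(K_n)$ and by the elements $(g-1)c_{Y,\fa}$, with $g\in G_\infty$.
\end{lm}

\begin{proof}
Consider a generator of $\cC_n$ with modulus $\fm$.
If $v^3\nmid\fm$ for some $v\in S_\infty$, the ramification index of $v$ in $k(\fm)$ is bounded, so the generator lies in a layer $K_{n_0}$ independent of $n$ and $\fm$.
Otherwise the $S$-part $\fm_0$ of $\fm$ satisfies $w_{\fm_0}=1$.
By (\ref{norm}) the generator is then a multiple of the $n$-th component of $(g-1)c_{Y,\fa}$, where $Y=\{v\in S:v\nmid\fm\}$.
Hence $\cC_n=\cC_n^\circ+(\cC_n\cap\cE_{n_0})$, where $\cC_n^\circ$ is generated by these components and the roots of unity.
Taking norms from high layers, we see that the $n$-th component of an element of $\cC_\infty$ lies in $\bigcap_j(\cC_n^\circ+p^j\cE_n)=\cC_n^\circ$.
The lemma follows by compactness.
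\end{proof}

Let $\cQ$ be the total ring of fractions of $\Lambda$.
Choose $\fb\neq(1)$ prime to $6$ and to $S$, and define $z\in\cE'_\infty\otimes_\Lambda\cQ$ by
\begin{equation}\label{defz}
\theta_\fb\,z=\sum_{Y\subseteq S_0}\frac{e_Y}{\#I_Y}\,c_{Y,\fb},\qquad e_Y:=\prod_{v\in Y}e_v\prod_{v\in S_0\setminus Y}(1-e_v).
\end{equation}
The $e_Y$ are orthogonal idempotents with sum $1$. In $\cE'_\infty\otimes\cQ$ we have
\begin{equation}\label{cz}
c_{Y,\fa}=\theta_\fa u_Yz,\qquad\text{where}\quad u_Y:=\nu_Y\prod_{v\in S_0\setminus Y}\epsilon_v.
\end{equation}
Indeed $e_{Y'}$ kills both sides unless $Y\subseteq Y'$, and for $Y\subseteq Y'$ the $e_{Y'}$-components agree by (\ref{indep}) and (\ref{norm}).
Also, for a subgroup $H$ of $G$, the norm to $K_\infty^H$ sends $c_{Y,\fa}/\#I_Y$ to its analogue for $K_\infty^H$. So it sends $z$ to the element $z$ of $K_\infty^H$.

\section{Descent from two variables.}\label{secdesc}

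Let $\wt K$ be the compositum of $K_\infty$ with the $\Z_p^2$-extension of $k$, and let $\wt G:=\Gal(\wt K/k)$.
A tilde marks the objects attached to $\wt K$; in particular $\wt S_0=\{v\in S:v\nmid p\}$.
Since $\Gal(\wt K/K_\infty)\simeq\Z_p$, we have $\Lambda=\wt\Lambda/t$, where $1+t$ generates this group.
For $Y\subseteq\wt S_0$, the element $\wt c_{Y,\fa}$ maps to $c_{Y,\fa}$, and $\wt I_Y\simeq I_Y$.
By (\ref{defz}) and (\ref{cz}),
\begin{equation}\label{ztilde}
\wt z\ \text{ maps to }\ Ez,\qquad\text{where}\quad E:=\prod_{v\in S_0,\ v\mid p}\epsilon_v.
\end{equation}
No prime above $p$ splits completely in $k_\infty$, so $E\in\cQ^\times$.

Let $\wt C$ be the complex which computes the Iwasawa cohomology of $\Z_p(1)$ over the rings of $S$-integers in $\wt K$.
It is perfect over $\wt\Lambda$, and its formation commutes with change of coefficients \cite[1.6.5]{FK}.
Fix a splitting $\wt G=\wt G_{\rm tor}\times\Z_p^2$. The main conjecture enters our proofs only through the following result, valid for all $p$.

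\begin{theo}[{\cite[Theorem 5.2 and Corollary 5.3]{JLK}}]\label{thJLK}
Let $\xi$ be a character of $\wt G_{\rm tor}$, and let $\wt C_\xi:=\wt C\otimes^{\mathbf L}\wt\Lambda_\xi$.
Then $H^0(\wt C_\xi)=0$ and $H^1(\wt C_\xi)$ has rank one.
The quotient of $H^1(\wt C_\xi)$ by the images of all the $\wt c_{\emptyset,\fa}$ and the module $H^2(\wt C_\xi)$ are torsion, and they have the same characteristic ideal.
\end{theo}

A perfect complex $D$ with torsion cohomology has a divisor $\Div(D)$, see \cite{KM}.
Over a regular ring it is the alternating product of the characteristic ideals of the cohomology, where we count $H^1$ positively.
It commutes with any base change after which the cohomology is still torsion, and restriction of scalars along a finite free extension takes it to its norm.
Let $\wt D$ be the cone of the map $\wt\Lambda[-1]\to\wt C$ given by $\wt c_{\emptyset,\fb}$.
The $\theta_\fa$ generate an ideal of height at least $2$, and $\wt\Lambda$ is semilocal. So Theorem \ref{thJLK} and (\ref{indep}) give
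\begin{equation}\label{divD}
\Div(\wt D)=(u\theta_\fb),\quad\text{where $\xi(u)\in\wt\Lambda_\xi^\times$ for all $\xi$.}
\end{equation}

We work over discrete valuation rings $V$ of two types.
\begin{itemize}
\item[(a)] $V=\Lambda_\fq$, for a height one prime $\fq$ not containing $p$. We put $M_V:=M_\fq$.
\item[(b)] $V$ is the localization of $\Z_p(\varphi)[[\Gamma]]$ at $(p)$, for a character $\varphi$ of $\Delta$. We let $M_V$ be the localization of $M^\varphi$, so that $\Lambda_V=V[P]$.
\end{itemize}
Let $\ell(M)$ be the length of $M_V$ over $V$.
If $M_V$ and $M'_V$ are lattices in one vector space, $(M:M')\in\Z$ is their additive index, which is $\ell(M/M')$ when $M'\subseteq M$.
Let $I$ be the augmentation ideal of $\Lambda$, and let $J$ be the annihilator of $\mu_{p^\infty}(K_\infty)$; it is generated by the $\theta_\fa$ with $\fa$ prime to $6$ and to $S$.
The torsion submodule of $\cE_\infty$, and that of $\cE'_\infty$, is $\varprojlim\mu_{p^\infty}(K_n)$, whose length is $\ell(\Lambda/J)$.
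A bar denotes the quotient by this submodule.

\begin{pr}\label{prindex}
The element $z$ is a basis of $\cE_\infty\otimes\cQ=\cE'_\infty\otimes\cQ$. For $V$ of either type,
\[(\overline{\cE}_\infty:\Lambda z)=\ell(A_\infty)-\ell(\Lambda/I)-\ell(\Lambda/J).\]
\end{pr}

\begin{proof}
In case (a), let $\wt V$ be the localization of $\wt\Lambda$ at the preimage of $\fq$.
In case (b), let it be the localization of $\Z_p(\varphi)[[\Gal(\wt K/K_0)]]$ at $(p,t)$.
Then $\wt V$ is regular local of dimension two, and $\wt V/t=V$.
We localize all modules accordingly, and we write $\det x$ for the determinant of multiplication by $x$ on $\wt\Lambda$ over $\wt V$, or on $\Lambda$ over $V$.
By (\ref{divD}), $u$ is a unit of the normalization of $\wt\Lambda$, so $\det u\in\wt V^\times$. Hence
\begin{equation}\label{twovar}
\Char\bigl(H^1(\wt C)/\wt\Lambda\wt c_{\emptyset,\fb}\bigr)=\det(\theta_\fb)\,\Char H^2(\wt C).
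\end{equation}

Let $W$ and $\wt W$ be the second Iwasawa cohomology groups of $\Z_p(1)$ over the rings of $p$-integers in $K_\infty$ and in $\wt K$.
Let $A'_\infty$ be the limit of the class groups of these rings in $K_\infty$.
We have the standard exact sequences
\begin{gather}
0\to A'_\infty\to W\to\bigoplus_{v\mid p}\Z_p[G_\infty/D_v]\to\Lambda/I\to0,\label{seqW}\\
0\to\cE_\infty\to\cE'_\infty\to\bigoplus_{v\in S_\infty}\Z_p[G_\infty/D_v]\to A_\infty\to A'_\infty\to0.\label{seqE}
\end{gather}
In particular $W$ is torsion.
The residue degrees in $\wt K$ of the primes of $\wt S_0$ are divisible by $p^\infty$.
Therefore $H^1(\wt C)=\wt\cE'$, and the localization sequence reads
\[0\to\wt W\to H^2(\wt C)\to\bigoplus_{v\in\wt S_0}\Z_p[[\wt G/\wt D_v]]\to0.\]
The term at $v$ is the cokernel of $1-\Fr_v^{-1}$ on $\Z_p[[\wt G/\wt I_v]]$, so its characteristic ideal is $(\det\wt\epsilon_v)$.
Put $x:=(\#G)^2\theta_\fb$. Formula (\ref{defz}) defines $\wt y:=x\wt z$ as an element of $\wt\cE'$.
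By (\ref{cz}) and (\ref{twovar}),
\begin{equation}\label{twovarbis}
\Char(\wt\cE'/\wt\Lambda\wt y)=\det(x)\,\Char\wt W.
\end{equation}

The extension $\wt K/K_0$ is unramified outside $p$. So descent gives $\wt\cE'[t]=0$, $\wt W/t=W$, and an exact sequence
\[0\to\wt\cE'/t\to\cE'_\infty\to\wt W[t]\to0.\]
Since $W$ is torsion, both sides of (\ref{twovarbis}) are prime to $t$.
Thus the image $y=xEz$ of $\wt y$ generates $\cE'_\infty\otimes\cQ$, which is free of rank one by the global Euler characteristic formula. This proves the first assertion.
The module $(\wt\cE'/\wt\Lambda\wt y)[t]$ has finite length and embeds in $\wt\Lambda\wt y/t\simeq\Lambda_V$, so it is zero.
For a torsion $\wt V$-module $M$ with characteristic ideal prime to $t$, the difference $\ell(M/t)-\ell(M[t])$ is the valuation of the image of this ideal in $V$.
Applying this to both sides of (\ref{twovarbis}), we get
\[\ell(\cE'_\infty/\Lambda y)=\ell(\wt W[t])+\bigl(\ord_V\det x+\ell(W)-\ell(\wt W[t])\bigr).\]
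In other words $(\overline{\cE}{}'_\infty:\Lambda z)=\ell(W)-\ord_V\det E-\ell(\Lambda/J)$.
Finally $\ord_V\det E$ is the sum of the lengths of the $\Z_p[G_\infty/D_v]$ for $v\in S_0$ above $p$, and we conclude by (\ref{seqW}) and (\ref{seqE}).
\end{proof}

\section{Characteristic ideals and $\mu$-invariants.}\label{secchar}

The next two lemmas go back to \cite{Si} and \cite{Em} respectively. We include their short proofs.

\begin{lm}\label{lmU}
If $\#\Sigma\leq2$, then $[\Z_p[G]:U]=1$.
\end{lm}

\begin{proof}
This is clear if $\Sigma$ is empty. Otherwise take $v\in\Sigma$.
We have $U=\epsilon_vU'+U''$, where $U'$ is the lattice attached to $\Sigma\setminus\{v\}$, and $U''\subseteq(U')^{I_v}$ is spanned by the generators with $v\in Y$.
Hence $(1-e_v)U=(1-e_v)U'$ and $U^{I_v}=(1-\Fr_v^{-1})(U')^{I_v}+U''$.
So $[U':U]=1$ as soon as $(U')^{I_v}=U''$.
This equality is obvious if $\Sigma=\{v\}$.
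If $\Sigma=\{v,w\}$, put $Z:=\nu_{\{w\}}\Z_p[G]$, and let $x\epsilon_w+y$ be fixed by $I_v$, with $x\in\Z_p[G]$ and $y\in Z$.
Multiplying by $1-e_w$, we see that $x$ is fixed modulo $Z$.
As $Z$ is a permutation module, $H^1(I_v,Z)=0$. After changing $y$ we may therefore assume that $x\in\nu_{\{v\}}\Z_p[G]$.
Then $y\in Z^{I_v}=\nu_\Sigma\Z_p[G]$, and $x\epsilon_w+y\in U''$.
\end{proof}

\begin{lm}\label{lmsix}
If three primes of $k$ split completely in $k_\infty$, then $k_\infty$ is anticyclotomic.
\end{lm}

\begin{proof}
Embed $k$ in $\overline{\Q}_p$. The three primes do not divide $p$, and suitable powers of them have generators $\pi_1,\pi_2,\pi_3\equiv1\bmod p^2$.
By class field theory $k_\infty$ corresponds to a point $(a:b)$ of the projective line, with $a\log\pi_j=b\log\bar\pi_j$ for all $j$, and the anticyclotomic extension corresponds to $(1:1)$.
The $\log\pi_j$ are linearly independent over $\Q$, so $b\neq0$, and the $p$-adic six exponentials theorem \cite{Se} gives $a/b\in\Q$.
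Since $\pi_1$ and $\bar\pi_1$ have the same complex absolute value, which is greater than $1$, we get $a=b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
By Lemma \ref{lmgen} and (\ref{cz}), for $V$ of either type,
\begin{equation}\label{CV}
(\overline{\cC}_\infty)_V=IJ\sum_{Y\subseteq S_0}\Lambda_Vu_Yz.
\end{equation}
Let $V$ be of type (a). The group $G$ acts on it through a character, and $u_Y$ is a unit when $Y$ is the set of primes of $S_0$ where this character is unramified.
So $(\overline{\cC}_\infty)_V=IJVz$, and Proposition \ref{prindex} gives $\ell(\cE_\infty/\cC_\infty)=\ell(A_\infty)$.
This proves (\ref{raw}) and the equality of the $\lambda$-invariants. It also proves (i) and (iii) away from $\fu_\chi$.

From now on $V$ is of type (b). Then $g-1$ is a unit of $\Lambda_V$ for each $g\in G_\infty$ of infinite order, and $I_V=J_V=\Lambda_V$. Thus
\begin{equation}\label{indexb}
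(\cE_\infty:\Lambda z)=\ell(A_\infty).
\end{equation}
Let $v\in S_0\setminus\Sigma$. Then $1-\Fr_v^{-1}$ is a unit, so $\det\epsilon_v\in V^\times$.
For $v\notin Y$ we have $u_{Y\cup\{v\}}\in\Lambda_Vu_Y$, because $\nu_Y$ divides $\nu_{Y\cup\{v\}}$ and $\nu_{Y\cup\{v\}}\epsilon_v=\nu_{Y\cup\{v\}}(1-\Fr_v^{-1})$.
Hence (\ref{CV}) becomes
\begin{equation}\label{CVb}
(\cC_\infty)_V=\Bigl(\prod_{v\in S_0\setminus\Sigma}\epsilon_v\Bigr)\Lambda_VUz.
\end{equation}

(ii) From (\ref{indexb}) and (\ref{CVb}) we obtain
\begin{equation}\label{muphi}
\ell(\cE_\infty/\cC_\infty)-\ell(A_\infty)=(\Lambda:\Lambda U).
\end{equation}
Summing over all $\varphi$ gives the formula. The last assertion follows from Lemmas \ref{lmU} and \ref{lmsix}.

(i) We may assume that $K_\infty=K$, and we take $\varphi=\chi|_\Delta$.
Since $\Z_p(\chi)/\Z_p(\varphi)$ is totally ramified, it suffices to compare lengths over $V$.
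If $P=1$, then $U=\Z_p[G]$ and (\ref{muphi}) applies.
Otherwise let $H:=\Gal(K/K')$.
We have $\cE_{K'}=\cE_K^H$, and the lattice attached to the element $z$ of $K'$ is $\Lambda N_{K/K'}z=(\Lambda z)^H$.
The norm $A_K\to A_{K'}$ has finite cokernel.
So, subtracting (\ref{indexb}) for $K'$ from (\ref{indexb}) for $K$, we find that the length of $A(\chi)$ is the index of the image of $\Lambda z$ in the lattice $(\cE_K/\cE_{K'})_V$.
The group $G$ acts on this lattice through $\chi$, which is faithful.
Every $\chi(u_Y)$ lies in $\Lambda_\chi$, and $\chi(u_Y)=1$ for $Y=\{v\in S_0:I_v=1\}$.
By (\ref{CV}), $\Lambda z$ and $\cC_K$ have the same image, so the index is the length of $B(\chi)$.

(iii) Choose $\fb$ such that $\theta_\fb$ is a unit of the local ring $V[P]$.
By (\ref{CVb}), $(\cC_\infty)_V$ is free over $V[P]$, with basis $c_{\emptyset,\fb}$.
All the $D_v$, $v\in S$, are open in $G_\infty$, and $J_V=V[P]$.
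So $\wt C\otimes^{\mathbf L}V[P]$ is represented by a map $F^1\to F^2$ of free modules, with kernel $(\cE_\infty)_V$ and cokernel $(A_\infty)_V$.
The complex $D:=\wt D\otimes^{\mathbf L}V[P]$ is $(\cC_\infty)_V\to F^1\to F^2$.
By (\ref{divD}), $H^1(D_\chi)$ and $H^2(D_\chi)=(A_{\infty,\chi})_V$ have the same length.
On free $V[P]$-modules the functors $M_\chi$ and $M^\chi$ are isomorphic, and $\mathrm{Ext}^1_{\Z_p[G]}(\Z_p(\chi),-)$ vanishes. Hence
\[H^1(D_\chi)\simeq\Ker\bigl((F^1/(\cC_\infty)_V)^\chi\to(F^2)^\chi\bigr)=(\cE_\infty/\cC_\infty)_V^\chi,\]
which proves the first assertion.
If $P$ is cyclic, the $\chi$-part and the $\chi$-quotient of $(\cE_\infty/\cC_\infty)_V$ are the kernel and the cokernel of one endomorphism, so they have the same length.
If $\mu(A_\infty)=0$, both vanish by (ii).
\end{proof}

In the two examples below, $p$ is arbitrary, $k=\Q(\sqrt{-7})$ and $k_\infty$ is anticyclotomic.
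A rational prime $q\equiv-1\bmod 7p$ is inert in $k$, and $q\cO_k$ splits completely in $k_\infty$.
The ring class field of conductor $q$ contains an extension $F_q/k$ of degree $p$, which is ramified exactly at $q$, and in which the other inert primes split.

\begin{ex}\label{exmu}
Take $p+1$ such primes. Let $K_0$ be a subfield of the compositum of the $F_q$, with group $G\simeq(\Z/p)^2$, such that the $I_q$ are the $p+1$ subgroups of order $p$. Let $K_\infty:=K_0k_\infty$.
We may take $\Fr_q=1$.
Inside the maximal order $\Z_p\times\Z_p[\zeta_p]^{p+1}$ one finds $U=p^2\Z_p\times(p\Z_p[\zeta_p])^{p+1}$, which has index $p^{p^2+1}$.
Comparing discriminants, we see that $\Z_p[G]$ has index $p^{(p^2+p+2)/2}$. Therefore
\[\mu(\cE_\infty/\cC_\infty)=\mu(A_\infty)+p(p-1)/2.\]
Now adjoin the field of a nontrivial ring class character $\varphi$, of order prime to $p$, whose conductor is a further inert prime different from $p$.
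By (\ref{muphi}) the $\varphi$-components again have different $\mu$-invariants.
This is incompatible with the exact sequence of Theorem \ref{thB}(ii), although (H1) holds.
\end{ex}

\begin{ex}\label{exconst}
Let $K_0/k$ have degree $p$ and be ramified at $m$ such primes, inside the compositum of the $F_q$.
Let $K_\infty:=K_0k_\infty$ and $\chi=1$, and localize everything at $V=\Z_p[[\Gamma]]_{(p)}$. Then $\cE_\infty\simeq V^p$.
The module $(\cE_\infty/\cC_\infty)_\chi$ has $p$ generators and is killed by $p^{1+\mu_0}$, where $\mu_0:=\mu(\cE_{k_\infty}/\cC_{k_\infty})$.
So its length is at most $p(1+\mu_0)$.
The divisors above $\Sigma$ form a module $Z\simeq V^m$ fixed by $G$. Let $Z_0\subseteq Z$ be the principal ones.
The kernel of the connecting map $Z_0\to H^1(G,\cE_\infty)$ comes from $k_\infty$, hence lies in $pZ$, and $H^1(G,\cE_\infty)$ has length at most $p$.
Thus $\ell(A_{\infty,\chi})=\ell(A_\infty^G)\geq\ell(Z/Z_0)\geq m-p$.
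So the difference $b_\chi-a_\chi$ in (\ref{raw}) is unbounded.
\end{ex}

\section{Auxiliary primes.}\label{secaux}

From now on $\varphi$ satisfies (H1) and (H2).
Put $R:=\Lambda^\varphi=\Z_p(\varphi)[P][[\Gamma]]$. It is a local Cohen--Macaulay ring of dimension two; let $\fM$ be its maximal ideal.
Let $\Psi:G_k\to R^\times$ be the tautological character and $\varepsilon$ the cyclotomic character.
For an $R$-module $Z$ and a character $\rho:G_k\to R^\times$, we write $Z(\rho)$ for $Z$ with $G_k$ acting through $\rho$.
Since the order of $\varphi$ is prime to $p$, we may add to $S$ some primes $v$ with $\varphi(\Fr_v)\neq1$, so that the class number of the ring $\cO_S$ of $S$-integers of $k$ is prime to $p$.
Let $G_S$ be the Galois group of the maximal extension of $k$ unramified outside $S$.

\begin{lm}\label{lmcomplex}
Let $S'\supseteq S$ be a finite set of primes $v$ with $\varphi(D_v)\neq1$.
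Let $L$ be a pro-$p$-extension of $K_0^P$, abelian over $k$ and unramified outside $S'$, and let $R_L:=\Z_p[[\Gal(L/k)]]^\varphi$.
The $\varphi$-component of the Iwasawa cohomology complex of $\Z_p(1)$ over the $S'$-integers of $L$ is represented, in degrees $1$ and $2$, by a matrix
\[d_L:R_L^{r+1}\longrightarrow R_L^r\]
with entries in the maximal ideal, kernel $\cE_L^\varphi$ and cokernel $A_L^\varphi$.
Up to a change of bases, $d_L$ is independent of $S'$, and reduces to $d_{L'}$ for $K_0^P\subseteq L'\subseteq L$.
The module $\cC_L^\varphi$ is generated by one element $c_L$, and the norm maps it onto $\cC_{L'}^\varphi$.
\end{lm}

\begin{proof}
The complex is perfect and commutes with change of coefficients. The field $k$ has no real place and $\varphi\neq\omega$, so a minimal representative lies in degrees $1$ and $2$.
The Euler characteristic formula gives the ranks.
Since $\varphi(D_v)\neq1$, the divisors and the local Brauer groups above $S'$ have trivial $\varphi$-component. This identifies the cohomology, and shows that $S'$ is irrelevant.
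The compatibility with $L'$ follows from the uniqueness of minimal representatives.

For the last assertion suppose first that $L/k$ is finite.
Let $\fn$ be a high power of $\prod_{v\in S'}v$, and let $c_L$ be the $\varphi$-component of $N_{k(\fn)/L}\psi_{\fn,\fb}$, where $\theta_\fb$ is a unit of $R_L$.
Such ideals $\fb$ exist, prime to any given ideal, because $\varphi\neq\omega$. By (\ref{indep}), $R_Lc_L$ does not depend on $\fb$.
As $\varphi\neq1$, we have $c_L\in\cC_L^\varphi$.
A generator of $\cC_L$ with modulus $\fm$ has zero $\varphi$-component unless $\varphi$ is unramified outside $\fm$.
In that case $1-\Fr_v^{-1}$ is a unit for each $v\in S'$ prime to $\fm$.
Comparing both $\fm$ and $\fn$ with $\fm\cap\fn$ by (\ref{norm}) and (\ref{indep}), we see that the generator lies in $R_Lc_L$.
The elements $c_L$ are norm compatible, which also gives the infinite case.
\end{proof}

Put $d:=d_{K_\infty}$ and $A:=A_\infty^\varphi=\Cok d$, and let $X$ be the cokernel of the transpose of $d$.
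Any $r\times(r+1)$ matrix $d_1$ over $R$ has a class $[d_1]\in A\otimes_RX$.
For finite $R$-modules $Z$ we have functorial isomorphisms
\begin{equation}\label{funct}
\begin{gathered}
H^1(G_S,Z(\varepsilon\Psi^{-1}))=\Hom_R(X,Z),\qquad H^2(G_S,Z(\varepsilon\Psi^{-1}))=A\otimes_RZ,\\
\Sha^1(G_S,Z(\Psi))=\Hom_R(A,Z).
\end{gathered}
\end{equation}
Here $\Sha^i$ denotes the classes which are trivial at all $v\in S$. The third isomorphism is the Poitou--Tate dual of the second, since the local $H^2$ vanish by (H2).

Let $\cH:=\Gal(\bar k/K_\infty(\mu_{p^\infty}))$.
Restrict to $\cH$ the classes attached by (\ref{funct}) to the finite quotients of $X$ and of $A$.
In the limit we obtain homomorphisms $\alpha:\cH\to X$ and $\beta:\cH\to A$, such that for $g\in G_k$,
\begin{equation}\label{conj}
\alpha(ghg^{-1})=\varepsilon\Psi^{-1}(g)\,\alpha(h),\qquad\beta(ghg^{-1})=\Psi(g)\,\beta(h).
\end{equation}
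Since $G_k/\cH$ is abelian and $\varphi\notin\{1,\omega\}$, restriction to $\cH$ is injective on the groups $H^1$ and $\Sha^1$ above.
Hence $\alpha(\cH)$ generates $X$ and $\beta(\cH)$ generates $A$ over $R$.
Let $\cD$ be the additive subgroup of $A\otimes_RX$ generated by the elements
\[\{h,h'\}:=\beta(h)\otimes\alpha(h')-\beta(h')\otimes\alpha(h),\qquad h,h'\in\cH.\]

\begin{pr}\label{prfirst}
Let $\delta\in\cD$ and $m\geq1$.
There exist a prime $\fl\notin S$ with $\varphi(\Fr_\fl)\neq1$, a cyclic extension $F\subseteq k(\fl)$ of degree $p^m$ over $k$ and totally ramified at $\fl$, and a generator $1+s$ of $\Gal(K_\infty F/K_\infty)$, such that in suitable bases
\[d_{K_\infty F}\equiv d+sd_1\bmod s^2,\qquad\text{with}\quad[d_1]\equiv\delta\bmod\fM^m.\]
\end{pr}

\begin{proof}
Put $X_m:=X/\fM^mX$ and $T:=X_m(\varepsilon\Psi^{-1})$.
Let $T^*$ be the Cartier dual of $T$, with the pairing $\langle\,,\rangle$. We identify the group $\mu_{p^m}$ with $\Z/p^m$.
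Let $x$ be a cocycle of $G_S$ with values in $T$, corresponding to $X\to X_m$.
Each homomorphism $\xi:A\otimes X_m\to\Z/p^m$ is the Poitou--Tate pairing with a class in $\Sha^1(G_S,T^*)$; let $y_\xi$ be a cocycle in this class.
By the definitions of $\alpha$ and $\beta$,
\begin{equation}\label{xy}
\langle x(h'),y_\xi(h)\rangle=\xi(\beta(h)\otimes\alpha(h'))\quad\text{for }h,h'\in\cH.
\end{equation}
The class of $x\cup y_\xi$ lies in $\Sha^2(G_S,\mu_{p^m})=\mathrm{Pic}(\cO_S)/p^m=0$.
Choose a cochain $f_\xi:G_S\to\mu_{p^m}$ with coboundary $x\cup y_\xi$, that is
\begin{equation}\label{cochain}
f_\xi(gg')=f_\xi(g)+gf_\xi(g')-\langle x(g),gy_\xi(g')\rangle.
\end{equation}
Write $\delta=\sum_i\{h_i,h'_i\}$, and let $\kappa$ be the product of the commutators $[h_i,h_i']$.
Then $x(\kappa)=0$ and $y_\xi(\kappa)=0$.
From $hh'=[h,h']h'h$, (\ref{cochain}) and (\ref{xy}), we get $f_\xi(\kappa)=\xi(\delta)$.

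\emph{Choice of $\fl$.}
Let $\Omega/k$ be a finite Galois extension, unramified outside $S$, through which $\varphi$, the actions on $T$ and $T^*$, and the finitely many maps $x$, $y_\xi$, $f_\xi$ all factor.
We also ask that $\Omega$ contain $k':=k(\mu_{p^m},(\cO_S^\times)^{1/p^m})$.
By (H1), there is $\tau_0\in\Gal(\Omega/k(\mu_p))$ of order prime to $p$ with $\varphi(\tau_0)\neq1$.
By Chebotarev's theorem, choose $\fl\notin S$ and a place above it with Frobenius $\tau:=\tau_0\kappa$ in $\Omega$.
Both $\tau_0$ and $\kappa$ fix $k'$.
So $N\fl\equiv1\bmod p^m$, and the $S$-units are $p^m$-th powers modulo $\fl$.
Class field theory now gives a character $\eta:G_k\to\Z/p^m$ which is onto, totally ramified at $\fl$, unramified elsewhere, and locally trivial at all $v\in S$.
Let $F$ be its field, and let $1+s$ be the generator on which $\eta$ takes the value $1$.

\emph{Computation of $[d_1]$.}
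By Lemma \ref{lmcomplex} we may write $d_{K_\infty F}\equiv d+sd_1\bmod s^2$.
Tensor this complex with the sequence $0\to X_m\to X_m[s]/s^2\to X_m\to0$.
The connecting homomorphism is given by $d_1$ in terms of matrices, and by $\pm\eta\cup$ in terms of the cohomology of $G_{S\cup\{\fl\}}$.
Hence $[d_1]=\pm\eta\cup x$ in $A\otimes X_m$.

We pair $\eta\cup x$ with $y_\xi$ by Tate's cochain formula \cite[I, \S4]{Mi}.
For $v\in S\cup\{\fl\}$ choose $y_v\in T^*$ whose coboundary is the restriction of $y_\xi$ at $v$.
At $\fl$ we take $y_\fl=(\tau_0-1)^{-1}y_\xi(\tau_0)$, which makes sense since $\varphi(\tau_0)\neq1$.
The cochain $u_v:=x\cup y_v+f_\xi$ is a local cocycle, and $\eta\cup x\cup y_\xi$ is the coboundary of $-\eta\cup f_\xi$.
With local invariants taken in $\Z/p^m$, the formula gives
\[\xi(\eta\cup x)=\pm\sum_{v\in S\cup\{\fl\}}\mathrm{inv}_v(\eta\cup u_v)=\pm\,\mathrm{inv}_\fl(\eta\cup u_\fl).\]
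Here $u_\fl$ is an unramified homomorphism and $\eta$ is totally ramified.
So the last term equals $\zeta\,u_\fl(\tau)$, with $\zeta\in(\Z/p^m)^\times$ independent of $\xi$.
By (\ref{cochain}),
\[u_\fl(\tau)=\langle x(\tau_0),\tau_0y_\fl\rangle+f_\xi(\tau_0)+f_\xi(\kappa).\]
The first two terms add up to zero, because $x\cup y_\fl+f_\xi$ is also a homomorphism on the group generated by $\tau_0$, whose order is prime to $p$.
Thus $\xi(\eta\cup x)=\zeta\,\xi(\delta)$ for all $\xi$. It remains to replace $\eta$ by $\pm\zeta^{-1}\eta$.
\end{proof}

We have no control over the terms of order $s^2$. The next proposition shows that none is needed.

\begin{pr}\label{prnull}
There is $\delta\in\cD$ such that every matrix $\mathbf d\equiv d+sd_1\bmod s^2$ over $R[[s]]$ with $[d_1]=\delta$ has a pseudo-null cokernel.
\end{pr}

\begin{proof}
Consider the finitely many pairs $(\chi,\fq)$, where $\chi$ is a character of $G$ extending $\varphi$, and $\fq$ is a height one prime of $\Lambda_\chi$ in the support of the torsion module $A_\chi$.
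It suffices that, for each pair, the cokernel of $\mathbf d$ over the ring $\mathcal V:=\Lambda_\chi[[s]]_{(\fq,s)}$ have finite length.
Indeed, a prime of height at most one in the support of $\Cok\mathbf d$ gives such a prime $\mathfrak P$ in some $\Lambda_\chi[[s]]$, and a minimal prime over $(\mathfrak P,s)$ is one of the $(\fq,s)$.

\emph{An open condition.}
Fix a pair. Let $\pi$ be a uniformizer of $\Lambda_{\chi,\fq}$, and let $\Bbbk$ be the residue field.
Put $d$ in Smith normal form over $\Lambda_{\chi,\fq}$, and eliminate its invertible block from $\mathbf d$. This changes the remaining block only by multiples of $s^2$.
We are left with an $a\times(a+1)$ matrix whose $i$-th row is
\[\pi^{n_i}E_i+sB_i\bmod s^2,\qquad1\leq n_1\leq\dots\leq n_a.\]
Here $E_1,\dots,E_{a+1}$ is the standard basis, and the reduction of the matrix $(B_i)$ is the image of $[d_1]$ in $A\otimes X\otimes\Bbbk\simeq\Bbbk^{a\times(a+1)}$.
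Call this reduction \emph{good} if, for all $0\leq j\leq j'\leq a$ and all $(b:b')\in\mathbb P^1(\bar\Bbbk)$, the vectors
\begin{equation}\label{rows}
E_i\ \ (i\leq j),\qquad bE_i+b'B_i\ \ (j<i\leq j'),\qquad B_i\ \ (j'<i\leq a)
\end{equation}
are linearly independent over $\bar\Bbbk$.
This is a Zariski open condition, because $\mathbb P^1$ is proper. It is satisfied by $B_i=E_{i+1}$.

Suppose that the cokernel over $\mathcal V$ has infinite length.
Then there is a local homomorphism from $\mathcal V$ to a discrete valuation ring, not killing both $\pi$ and $s$, under which the rows become dependent.
Divide the $i$-th row by whichever of $\pi^{n_i}$ and $s$ has the smaller valuation, and reduce to the residue field.
The terms in $s^2$ disappear, and we obtain a dependent family of the form (\ref{rows}).
So it suffices to find $\delta\in\cD$ which is good for every pair.

\emph{Density of $\cD$.}
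For $g\in G_k$, (\ref{conj}) gives
\begin{align}
\{ghg^{-1},h'\}-\varepsilon\Psi^{-1}(g)\{h,h'\}&=(\Psi-\varepsilon\Psi^{-1})(g)\;\beta(h)\otimes\alpha(h'),\label{pol1}\\
\{ghg^{-1},h'\}+\{h,gh'g^{-1}\}&=(\Psi+\varepsilon\Psi^{-1})(g)\;\{h,h'\}.\label{pol2}
\end{align}
The characters $\Psi^2$ and $\varepsilon$ are distinct in $\Bbbk$.
In characteristic $p$ this holds because $\gamma$ is transcendental over $\mathbb F_p$.
In characteristic $0$ an equality would force $k_\infty$ to be cyclotomic and $\varphi^2=\omega$, against (H1).
By (\ref{pol1}), $\cD$ therefore spans $A\otimes X\otimes\Bbbk$. Choose $\delta_1,\dots,\delta_N\in\cD$ which span this space for every pair.
By (\ref{pol2}), $\cD$ is a module over the subring $R_0\subseteq R$ generated by the elements $(\Psi+\varepsilon\Psi^{-1})(g)$.
The image of $R_0$ in each $\Bbbk$ is infinite; in characteristic $p$ this follows again from the transcendence of $\gamma$.

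For each pair, $\sum x_i\delta_i$ is good as soon as $(x_i)$ is not a zero of a certain nonzero polynomial over $\bar\Bbbk$.
We choose $x_1,\dots,x_N\in R_0$ one after the other, keeping all these polynomials nonzero.
At each step we must avoid finitely many cosets of subgroups of infinite index in $R_0$, which is possible by B.\,H.\,Neumann's covering lemma.
\end{proof}

\section{The class group as a group of units modulo elliptic units.}\label{seciso}

For an $r\times(r+1)$ matrix $f$, let $e(f)\in\Ker f$ be the vector of its signed maximal minors.

\begin{lm}\label{lmHB}
Let $f$ be an $r\times(r+1)$ matrix over a Cohen--Macaulay ring $\mathcal R$, with pseudo-null cokernel $M$.
Then $\Ker f=\mathcal R\,e(f)$.
If $x\in\mathcal R$ is not a zero divisor, and $\bar f$ is the reduction of $f$ modulo $x$, then $\Ker\bar f/\mathcal R\,e(\bar f)\simeq M[x]$.
\end{lm}

\begin{proof}
At a prime of height at most one, $f$ is onto and its kernel is free on $e(f)$.
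So an element of $\Ker f$ is $e(f)$ times a fraction which is integral at all these primes, and such a fraction lies in $\mathcal R$.
Multiplication by $x$ on the complex $f$ gives the exact sequence $0\to\Ker f/x\to\Ker\bar f\to M[x]\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
Take $\delta$ as in Proposition \ref{prnull}. For each $m$, let $\fl_m$ and $F_m$ be given by Proposition \ref{prfirst}.
Then $R_{K_\infty F_m}=R[[s]]/((1+s)^{p^m}-1)$.
Lift $d_{K_\infty F_m}$ and $c_{K_\infty F_m}$ to a matrix $\mathbf d_m$ and a vector $\mathbf c_m$ over the compact ring $R[[s]]$.
We restrict $m$ to a subsequence along which they converge, say to $\mathbf d$ and $\mathbf c$.
Then $\mathbf d\mathbf c=0$, the reduction of $\mathbf c$ modulo $s$ generates $\cC_\infty^\varphi$, and $\mathbf d\equiv d+sd_1\bmod s^2$ with $[d_1]=\delta$.
So $\cM:=\Cok\mathbf d$ is pseudo-null. Modulo any open ideal, it agrees with $A^\varphi_{K_\infty F_m}$ for large $m$.

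(ii) By Lemma \ref{lmHB}, $\mathbf c=u\,e(\mathbf d)$ with $u\in R[[s]]$. We claim that $u$ is a unit.
Let $d_0$ and $u_0$ be the images of $\mathbf d$ and $u$ over $\Z_p(\varphi)[[\Gamma]]$, so that $d_0$ is the matrix of the field $K_\infty^P$.
The Smith normal form at each height one prime shows that $\Ker d_0/\langle e(d_0)\rangle$ and $\Cok d_0$ have the same characteristic ideal.
By Theorem \ref{thA}(i) for $\chi=\varphi$, so do $\Ker d_0/\langle u_0e(d_0)\rangle$ and $\Cok d_0$.
Hence $u_0$ is a unit. Since $R[[s]]$ is local, so is $u$.
Lemma \ref{lmHB} now gives $\cM[s]\simeq(\cE_\infty/\cC_\infty)^\varphi$, and $\cM/s=A_\infty^\varphi$.

(i) \emph{A nearby tower with finite class group.}
Put $x_i:=1+s-\gamma^{p^i}$.
The support of $\cM$ has dimension at most one, so it contains only finitely many non-maximal primes.
None of them contains both $x_i$ and $x_{i'}$ with $i<i'$.
Indeed $(x_i,x_{i'})=(s,\gamma^{p^i}-1)$, and the quotient of $\cM$ by this ideal is the finite group $A_i^\varphi$.
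So we can fix $i\geq n$ such that $\cM/x_i$ is finite.

A prime accent will denote reduction to $R[[s]]/x_i=R$.
The ideal $\fF$ of $R$ generated by the maximal minors of $\mathbf d'$ is open.
Choose $a$ with $p^a\in\fF$, and choose $j\geq i$ with
\begin{equation}\label{nu}
(\gamma^{p^j}-1)/(\gamma^{p^n}-1)\in\fF.
\end{equation}
Put $\varpi:=\gamma^{p^j}-1\in\fF$. For all large $m\geq j$ in our subsequence, the maximal minors of $\mathbf d_m'$ are congruent to those of $\mathbf d'$ modulo $\fM\fF$, hence generate $\fF$, and
\begin{equation}\label{close}
\mathbf c'_m\equiv u'e(\mathbf d'_m)\bmod(p^{a+1},\varpi).
\end{equation}
Since $N\fl_m\equiv1\bmod p^m$, these values of $m$ provide infinitely many primes. Fix one of them.
Let $L$ be the subfield of $K_\infty F_m$ fixed by $(1+s)\gamma^{-p^i}$ and $\gamma^{p^j}$, where $\gamma$ acts trivially on $F_m$.
It is cyclic over $K_n$, of degree $p^{j-n}$.
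We have $R_L=R/\varpi$, and we may take for $d_L$ and $c_L$ the reductions of $\mathbf d'_m$ and $\mathbf c'_m$.

\emph{The isomorphism.}
The module $M:=\Cok\mathbf d_m'$ is killed by $\fF$, so it is finite and killed by $\varpi$.
By Lemmas \ref{lmcomplex} and \ref{lmHB},
\[A_L^\varphi=M/\varpi=M\qquad\text{and}\qquad\cE_L^\varphi/R\,e(d_L)\simeq M[\varpi]=M.\]
The lattice $\cE_L^\varphi=\Ker d_L$ is saturated in $R_L^{r+1}$.
So (\ref{close}) gives
\[c_L-u'e(d_L)\in p^{a+1}\cE_L^\varphi\subseteq pR\,e(d_L).\]
Hence $\cC_L^\varphi=R\,e(d_L)$, and $(\cE_L/\cC_L)^\varphi\simeq M=A_L^\varphi$.

Let $H:=\Gal(L/K_n)$. By Lemma \ref{lmcomplex}, the norm identifies $(A_L^\varphi)_H$ with $A_n^\varphi$.
The module $\cC_L^\varphi$ is cyclic and has the same $\Z_p$-rank as $R_L$, so it is free over $R_L$.
Therefore $H^1(H,\cC_L^\varphi)=0$ and $(\cC_L^\varphi)^H=N_{L/K_n}\cC_L^\varphi=\cC_n^\varphi$.
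It follows that the $H$-invariants of $(\cE_L/\cC_L)^\varphi$ are $(\cE_n/\cC_n)^\varphi$.
Finally, the norm element of $H$ kills $M$, by (\ref{nu}).
On $A_L^\varphi$ this says that $A_n^\varphi$ capitulates in $L$. On $(\cE_L/\cC_L)^\varphi$ it says that $N_{L/K_n}\cE_L^\varphi=\cC_n^\varphi$.
\end{proof}

The auxiliary prime is really needed, even for the $\fp$-ramified tower.

\begin{ex}\label{exiso}
Let $k=\Q(i)$ and $p=13=\fp\bar\fp$. Let $\mathsf E$ be the curve $y^2=x^3-82x$, let $K_\infty:=k(\mathsf E[\fp^\infty])$, and let $\varphi$ give the action on $\mathsf E[\fp]$.
This character is ramified at $\fp$ and at the bad primes, and unramified at $\bar\fp$.
Also $\varphi(\Fr_{\bar\fp})\neq1$, since it is congruent to the trace of Frobenius, an even integer of absolute value at most $7$.
So (H1) and (H2) hold.

A $2$-isogeny descent, using the points $(0,0)$, $(-1,9)$, $(-8,12)$ of $\mathsf E$ and the points $(0,0)$, $(8,56)$ of $y^2=x^3+328x$, shows that $\mathsf E(\Q)$ has rank at least $3$.
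The Kummer image of $\mathsf E(k)$ in $H^1(k,V_\fp\mathsf E)$ therefore spans at least three dimensions.
The local Kummer image has dimension one at $\fp$, and is zero elsewhere.
So the everywhere locally trivial classes span at least two dimensions, and restriction to $K_\infty$ embeds them in $\Hom_{G_\infty}(A_\infty,V_\fp\mathsf E)$.
Thus $A_\infty$ is not cyclic at the height one prime $\fq$ of $\Lambda$ which annihilates $V_\fp\mathsf E$.
On the other hand $(\cE_\infty/\cC_\infty)_\fq$ is a quotient of $(\overline{\cE}_\infty)_\fq\simeq\Lambda_\fq$.
Hence $A_\infty^\varphi$ and $(\cE_\infty/\cC_\infty)^\varphi$ are not pseudo-isomorphic.
\end{ex}

\end{document}
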